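# The multiplicative character is a determinant invariant in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaad proved that in degree two the Connes–Karoubi multiplicative character agrees with the Brown–Helton–Howe determinant invariant up to a canonical homomorphism. We prove that in every degree, for Fredholm modules of either parity, the two agree up to a canonical *isomorphism*. We also show that Kaad's homomorphism is an isomorphism on all K-groups, for every operator ideal. Finally we compute the invariant for Dirac operators on closed odd-dimensional manifolds, proving a conjecture of Bunke.

## 1. Introduction

Let $B$ be the algebra of bounded operators on a separable infinite-dimensional Hilbert space $H$, and let $e\in B$ be a projection of rank one. An *ideal* is a proper two-sided ideal of $B$. We write $\mathcal L^q$ and $\mathcal L^{q,\infty}$ for the Schatten and weak Schatten ideals. For $t>0$ put $I^t=\{T:|T|^{1/t}\in I\}$, so that $I^sI^t=I^{s+t}$. Call $I$ *admissible* if $\mathcal L^r\subseteq I\subseteq\mathcal L^q$ for some $0<r\le q<\infty$. Define

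$$
\mathcal M_n(I)=\begin{pmatrix}B&I\\ I&B\end{pmatrix}\ \ (n\text{ even}),\qquad
\mathcal M_n(I)=\left\{\begin{pmatrix}x&0\\0&y\end{pmatrix}:x,y\in B,\ x-y\in I\right\}\ \ (n\text{ odd}).
$$

The Banach algebra $\mathcal M^{n-1}=\mathcal M_n(\mathcal L^n)$ classifies $n$-summable Fredholm modules of parity $n-1$. Connes and Karoubi [CK] defined the universal multiplicative character $M_U:K_n(\mathcal M^{n-1})\to\mathbb C/(2\pi i)^{\lceil n/2\rceil}\mathbb Z$. We write it as

$$
\chi_n=\exp\big((2\pi i)^{1-\lceil n/2\rceil}M_U\big):K_n(\mathcal M^{n-1})\to\mathbb C^*.
$$

For even $n$, compression to the upper left corner is a homomorphism

$$
R:\mathcal M_n(I)\to B/I^2,\qquad x\mapsto x_{11}+I^2 .
$$

Let $d:K_2(B/\mathcal L^1)\to\mathbb C^*$ be Brown's determinant invariant [Br], with the conventions of [Ka1].

### Previous results

The character $\chi_1$ is a Fredholm determinant [CK]. The main theorem of Kaad [Ka1] is

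$$
\chi_2=d\circ R_*\quad\text{on }K_2(\mathcal M^1).\tag{1}
$$

In higher degrees, Kaad computed the character on products of exponentials [Ka2] and proved its invariance under summable perturbations [Ka3]. Cortiñas and Thom [CT] presented $K_n(\mathcal M^{n-1})$ as a quotient of the algebraic cyclic homology of $\mathcal M^{n-1}$ and described $\chi_n$ in those terms.

On the side of extensions, Wodzicki [Wo] related $K_*(B,\mathcal L^p)$ to $HC_*(B,\mathcal L^p)$. The first nonzero cyclic homology group is $HC_{2p-2}(B,\mathcal L^p)\cong\mathcal L^1/[B,\mathcal L^1]$ (see [Wo], [C2]), which yields higher determinants on $K_{2p}(B/\mathcal L^p)$.

For a manifold $X$ and $n>\dim X$, Bunke [Bu] constructed a regulator

$$
\sigma_n:K_n(C^\infty(X))\to ku\mathbb C/\mathbb Z^{-n-1}(X).
$$

He conjectured that it computes the multiplicative character of Dirac operators, and proved this for topologically trivial classes. He also left open whether topologically nontrivial classes exist in degrees above $\dim X$.

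### New results

**Theorem A.** *For every $n\ge1$ and every admissible ideal $I$ there is a homomorphism*

$$
\Phi_n:K_n(\mathcal M_n(I))\to K_2(B/I^n),
$$

*natural for inclusions of ideals, with $\Phi_2=R_*$ and with the following properties.*

*(a) $\Phi_n$ is an isomorphism for $I=\mathcal L^q$ and $I=\mathcal L^{q,\infty}$ whenever $n-1<q<\infty$.*

*(b) The isomorphism $\Phi_n:K_n(\mathcal M^{n-1})\to K_2(B/\mathcal L^1)$ satisfies*

$$
\chi_n=d\circ\Phi_n .
$$

*Both groups are isomorphic to $\mathcal L^1/([B,\mathcal L^1]+2\pi i\mathbb Ze)$, and there $\chi_n$ becomes $\exp\circ\operatorname{Tr}$. For $1\le j<n$, the map $K_j(\mathcal M^{n-1})\to K_j^{\rm top}(\mathcal M^{n-1})$ is an isomorphism.*

*(c) If $I\supseteq\mathcal L^n$, then $\chi_n$ factors through $K_n(\mathcal M_n(I))$ if and only if $\mathcal L^{n,\infty}\not\subseteq I$.*

**Theorem B.** *For every ideal $I$ and every $j\in\mathbb Z$, the map $R_*:K_j(\mathcal M_2(I))\to K_j(B/I^2)$ is an isomorphism. For $I=\mathcal L^{2p}$ and $j=2p$, it identifies $\chi_{2p}$ with the higher determinant $d_p:K_{2p}(B/\mathcal L^p)\to\mathbb C^*$ given by formula (7) below.*

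A bare factorization of $\chi_{2p}$ through $R_*$ could be assembled from the works cited above. The main points of Theorems A and B are that the comparison maps are bijective and that both parities are covered. In [Ka1] bijectivity is not shown even in degree two.

Now let $X$ be a closed manifold of odd dimension $n-1$ with a Dirac operator $D$. Let $[D]\in K_1(X)$ be its K-homology class, and let $b_D:C^\infty(X)\to\mathcal M^{n-1}$ classify its Fredholm module. Following [Bu], write $\delta:K_n(\mathcal M^{n-1})\to\mathbb C/\mathbb Z$ for the multiplicative character with its period lattice identified with $\mathbb Z$. Thus $\exp(2\pi i\delta)=\chi_n^{\pm1}$, where the sign is a convention.

**Theorem C** (Conjecture 1.5 of [Bu]). *For every $x\in K_n(C^\infty(X))$,*

$$
\delta(b_{D*}x)=\langle\sigma_n(x),[D]\rangle .\tag{2}
$$

*Moreover, two Dirac operators on $X$ have the same multiplicative character if and only if they have the same integral K-homology class.*

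Theorems A–C together compute the determinant invariant of the Toeplitz extension of $D$ in all odd dimensions. Proposition 11 shows that classes not covered by Bunke's theorem do exist, for example on $\mathbb{RP}^3$.

Our proofs use (1) and Bunke's theorem as inputs.

## 2. Quoted results

Tensor products, Hochschild homology $H_*(-,-)$ and cyclic homology $HC_*$ are algebraic and taken over $\mathbb Q$, unless indicated otherwise. $K$ is nonconnective K-theory and $KH$ is homotopy K-theory. Put $J_\natural=J/[B,J]$.

**(F1) Commutators** [DFWW, §5]. For ideals $I,J$ one has $[I,J]=[B,IJ]$. Let $T\in J$ be self-adjoint, with eigenvalues $\lambda_k$ ordered by decreasing modulus. Then $T\in[B,J]$ if and only if $\operatorname{diag}\big((\lambda_1+\dots+\lambda_k)/k\big)\in J$.

**(F2) The secondary Chern character** [CT, §§2, 3, 6]. For a $\mathbb Q$-algebra $A$, the fibre sequence $K^{\rm nil}\to K\to KH$ gives an exact sequence

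$$
KH_{j+1}(A)\xrightarrow{v}K_j^{\rm nil}(A)\xrightarrow{\theta}K_j(A)\to KH_j(A)\to K^{\rm nil}_{j-1}(A).\tag{3}
$$

There is a natural map $\nu:K_j^{\rm nil}(A)\to HC_{j-1}(A)$. It is an isomorphism for all $j$ if $A$ is *$K^{\inf}$-regular*, meaning that infinitesimal K-theory sends every inclusion $A\to A[t_1,\dots,t_m]$ to an equivalence. The algebras $B$ and $\mathcal L^1$ are $K^{\inf}$-regular. Both $KH$ and $K^{\inf}$ satisfy excision and vanish on nilpotent algebras [We], [C1], [Go].

**(F3) The multiplicative character** [CK], [CT, §§4, 7]. Let $\mathcal M=\mathcal M^{n-1}$ and $j\ge1$. Then $KH_j(\mathcal M)\to K_j^{\rm top}(\mathcal M)$ is an isomorphism. This group is $\mathbb Z$ if $j-n$ is odd and $0$ if $j-n$ is even.

Under the resulting identification $K_n^{\rm nil}=K_n^{\rm rel}$, the relative Chern character is $\nu$ followed by the map to continuous cyclic homology. So $M_U\circ\theta$ is the reduction of $\tau_{n-1}\circ\nu$, where $\tau_{n-1}$ is Connes' cyclic cocycle of the universal Fredholm module. It is normalized so that $\tau_{n-1}\nu v$ has image $(2\pi i)^{\lceil n/2\rceil}\mathbb Z$.

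We will need a uniform expression for $\tau_{n-1}$. Let $\gamma=\operatorname{diag}(1,-1)$. Put $F=\gamma$ for even $n$ and $F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for odd $n$. Then $\tau_{n-1}$ is a nonzero multiple of $\operatorname{Tr}(\gamma^nF[F,x_1]\cdots[F,x_n])$. Put $x^-=\frac12(x-FxF)$. Since $[F,x]=2Fx^-$ and $F$ anticommutes with $x^-$, the cocycle $\tau_{n-1}$ is a nonzero multiple of $\operatorname{Tr}\circ\,\psi_n$, where

$$
\psi_n(x_1\otimes\dots\otimes x_n)=(x_1^-\cdots x_n^-)_{11}-(x_1^-\cdots x_n^-)_{22}\in(I^n)_\natural .\tag{4}
$$

Formula (4) makes sense on $\mathcal M_n(I)$ for every ideal $I$.

## 3. Compression is a K-equivalence

The following fact is well known.

**Lemma 1.** *Every ideal $I$ is flat as a left and as a right $B$-module. Hence $I\otimes_BJ\cong IJ$ for every ideal $J$.*

*Proof.* Let $x_1,\dots,x_m\in I$. Choose isometries $u_1,\dots,u_m$ with orthogonal ranges and put $a=\sum x_iu_i^*$. Then $x_i=au_i$, so $\sum x_iB=aB$. The right annihilator of $a$ is generated by the projection onto $\ker a$, so $aB$ is projective. Thus $I$ is a directed union of projective right modules. Taking adjoints gives the statement for left modules. ∎

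The next proof uses the method of stratifying ideals; compare [NR], [CX].

**Proposition 2.** *For every ideal $I$, the map $R:\mathcal M_2(I)\to B/I^2$ induces equivalences on $K$, $KH$ and $K^{\rm nil}$.*

*Proof.* Let $\Lambda$ be a unital $\mathbb Q$-algebra. Put

$$
M=\mathcal M_2(I)\otimes\Lambda,\quad Q=(B/I^2)\otimes\Lambda,\quad f=\operatorname{diag}(0,1)\otimes1,\quad C=fMf=B\otimes\Lambda .
$$

By Lemma 1, $Mf\cong(I\oplus B)\otimes\Lambda$ is a flat right $C$-module, and multiplication is an isomorphism

$$
Mf\otimes_CfM=\begin{pmatrix}I\otimes_BI&I\\ I&B\end{pmatrix}\otimes\Lambda\ \cong\ \begin{pmatrix}I^2&I\\ I&B\end{pmatrix}\otimes\Lambda=\ker(M\to Q).
$$

So every object $Y$ of the derived category $\mathbf D(M)$ of right modules lies in a triangle

$$
Yf\otimes_C^{\mathbb L}fM\to Y\to Y\otimes_M^{\mathbb L}Q .\tag{5}
$$

The functor $i=-\otimes^{\mathbb L}_CfM$ is fully faithful, because its right adjoint is $Y\mapsto Yf$ and $fMf=C$.

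If $Y$ is a complex of $Q$-modules, then $Yf=0$, so (5) gives $Y\simeq Y\otimes^{\mathbb L}_MQ$. Hence restriction $\mathbf D(Q)\to\mathbf D(M)$ is fully faithful, and $-\otimes_M^{\mathbb L}Q$ is a localization. By (5) and $fQ=0$, its kernel is the essential image of $i$.

Thus $\mathbf D(C)\to\mathbf D(M)\to\mathbf D(Q)$ is a localization sequence of compactly generated categories, and both functors preserve sums and compact objects. By [Ne], the subcategories of perfect complexes form an exact sequence up to direct summands. By [Sc], $K(C)\to K(M)\to K(Q)$ is then a fibre sequence. Since $B\otimes\Lambda$ is an infinite sum ring, $K(C)=0$ [Wa].

Taking $\Lambda=\mathbb Q$ gives the claim for $K$. Taking polynomial rings gives it for $KH$, and hence for $K^{\rm nil}$. ∎

## 4. The cyclic homology of the universal algebras

Vanishing results like the next one go back to Wodzicki [Wo]. We give a direct proof.

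**Lemma 3.** *If $J$ is $B$, $\mathcal L^q$ or $\mathcal L^{q,\infty}$, with $1<q<\infty$, then $H_*(B,J)=0$.*

*Proof.* If $J=B$, put $q=2$. Let $H'$ have an orthonormal basis indexed by the finite words $\omega$ in two letters. Let $u_1,u_2$ be the isometries that prefix a letter, and let $e'$ be the projection onto the empty word. The operator $T=\operatorname{diag}(2^{-|\omega|})$ lies in $\mathcal L^q(H')$, since $\sum_k2^k2^{-qk}<\infty$. From $\sum_iu_iTu_i^*=2(T-e')$ we get

$$
e'=\tfrac12\big([u_1^*,u_1T]+[u_2^*,u_2T]\big).\tag{6}
$$

Let $\tilde B$ and $\tilde J$ be the analogues of $B$ and $J$ on the Hilbert tensor product of $H$ and $H'$. Write $\boxtimes$ for the tensor product of operators.

For $m\in J$ and $z\in\mathcal L^q(H')$ we have $m\boxtimes z\in\tilde J$. This is clear for $B$ and $\mathcal L^q$. For $\mathcal L^{q,\infty}$, the number of singular values of $m\boxtimes z$ exceeding $\epsilon$ is at most a constant times $\sum_k(s_k(z)/\epsilon)^q$, which is $O(\epsilon^{-q})$.

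We therefore have maps of Hochschild complexes, $\mathbb Q$-linear in $z$:

$$
\mu_z:C(B,J)\to C(\tilde B,\tilde J),\qquad m\otimes b_1\otimes\dots\otimes b_k\mapsto(m\boxtimes z)\otimes(b_1\boxtimes1)\otimes\dots\otimes(b_k\boxtimes1).
$$

For a bounded operator $u$ on $H'$, the element $1\boxtimes u$ commutes with every $b\boxtimes1$. So $\mu_{[u,z]}$ is $\mu_z$ followed by the action of the inner derivation $\operatorname{ad}(1\boxtimes u)$. Inner derivations act as zero on Hochschild homology [Lo, §1.3]. By (6), $\mu_{e'}$ is zero on homology.

Now identify the range of $1\boxtimes e'$ with $H$ in the obvious way, and identify its complement with a second copy of $H$. Then $\tilde B=M_2(B)$ and $\tilde J=M_2(J)$. Moreover $m\boxtimes e'=\operatorname{diag}(m,0)$, and $b\boxtimes1$ is diagonal with first entry $b$. The generalized trace $C(M_2(B),M_2(J))\to C(B,J)$ is a chain map [Lo, §1.2], and by these formulas it is left inverse to $\mu_{e'}$. Hence $H_*(B,J)=0$. ∎

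**Proposition 4.** *For every ideal $I$, formula (4) defines a homomorphism*

$$
\psi_n:HC_{n-1}(\mathcal M_n(I))\to(I^n)_\natural .
$$

*Suppose that $n=2$, or that $I$ is $\mathcal L^q$ or $\mathcal L^{q,\infty}$ with $n-1<q<\infty$. Then $\psi_n$ is an isomorphism, and $HC_j(\mathcal M_n(I))=0$ for $j<n-1$.*

*Proof.* Conjugation by $F$ gives a $\mathbb Z/2$-grading $\mathcal M_n(I)=S\oplus N$, and $x^-$ is the $N$-component of $x$. Write $E_{ij}$ for the matrix units. Then:

- for even $n$, $S=B\times B$ and $N=IE_{12}\oplus IE_{21}$;
- for odd $n$, $S=B$ and $N=I\gamma$.

By Lemma 1, $N$ is flat over $S$ on both sides, and $N^{\otimes_Sw}\cong N^w$.

Let $C^\lambda$ be Connes' complex of $\mathcal M_n(I)$. The *weight* of a tensor of homogeneous elements is the number of its factors that lie in $N$. Each face map preserves the weight or lowers it by two. So the tensors of weight at most $w$ span a subcomplex $C_{\le w}$. In the quotient $G_w=C_{\le w}/C_{\le w-1}$, products of two elements of $N$ are replaced by zero.

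*Step 1: the graded pieces.* Clearly $G_0=C^\lambda(S)$. For $w\ge1$ we claim that

$$
H_m(G_w)\cong H_{m-w+1}(S,N^w)_{\mathbb Z/w},
$$

where the generator of $\mathbb Z/w$ acts on $H_0(S,N^w)=N^w/[S,N^w]$ by

$$
x_1\cdots x_w\mapsto(-1)^{w-1}x_wx_1\cdots x_{w-1}.
$$

This is the standard computation for a split square-zero extension (compare [Go]). Here are the details.

Consider the subcomplex

$$
U_w=\bigoplus_{i_1,\dots,i_w\ge0}N\otimes S^{\otimes i_1}\otimes N\otimes S^{\otimes i_2}\otimes\dots\otimes N\otimes S^{\otimes i_w}
$$

of the Hochschild complex of the square-zero extension $S\ltimes N$. Up to a shift by $w-1$, it is the Hochschild complex of $S$ with coefficients in the iterated bar complex computing $N\otimes_S^{\mathbb L}\dots\otimes_S^{\mathbb L}N$. By flatness, $H_m(U_w)=H_{m-w+1}(S,N^w)$.

Let $t$ be the signed cyclic operator. Define $r=t^{i_w+1}$ on the displayed summand, so that $r$ moves the last $N$-factor to the front and $r^w=1$.

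To see that $r$ is a chain map, put $\partial_j=(-1)^jd_j$. In degree $m$ we have $\partial_0t=\partial_m$, and $\partial_jt=t\partial_{j-1}$ for $j\ge1$. Hence

$$
bt^k=t^k\sum_{j\le m-k}\partial_j+t^{k-1}\sum_{j>m-k}\partial_j\qquad(1\le k\le m+1).
$$

Take $k=i_w+1$. The nonzero faces in the first sum preserve $i_w$, and those in the second lower it by one. So $br=rb$.

Every tensor of weight $w$ can be rotated into $U_w$, and the rotations that do this differ by powers of $r$. Thus $G_w=(U_w)_{\mathbb Z/w}$. Coinvariants of a finite group are exact over $\mathbb Q$, which proves the claim.

*Step 2: the quotient $C^\lambda/C_{\le n-1}$.* This complex vanishes below degree $n-1$. In degree $n-1$ it has only weight $n$, and in degree $n$ it has weights $n$ and $n+1$. The boundary of a tensor of degree $n$ and weight $n+1$ has weight $n-1$, so it vanishes in the quotient. Therefore

$$
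H_{n-1}(C^\lambda/C_{\le n-1})=H_{n-1}(G_n)=\big(N^n/[S,N^n]\big)_{\mathbb Z/n}.
$$

By (F1), the class in $(I^n)_\natural$ of a product of $n$ elements of $I$ is unchanged by cyclic permutation of the factors.

If $n$ is odd, then $N^n/[S,N^n]=(I^n)_\natural\gamma$, with trivial action. If $n$ is even, then $N^n/[S,N^n]=(I^n)_\natural E_{11}\oplus(I^n)_\natural E_{22}$, and the generator acts by $(a,a')\mapsto(-a',-a)$.

In both cases $y\mapsto y_{11}-y_{22}$ identifies the coinvariants with $(I^n)_\natural$. So (4) is the composite

$$
HC_{n-1}(\mathcal M_n(I))\to H_{n-1}(C^\lambda/C_{\le n-1})\cong(I^n)_\natural .
$$

*Step 3: under the stated hypotheses, $C_{\le n-1}$ is acyclic.* Lemma 3 gives $H_*(S,S)=0$, so $G_0$ is acyclic by Connes' exact sequence.

Let $1\le w\le n-1$. If $n$ is odd, then $H_*(S,N^w)=H_*(B,I^w)$. If $n$ is even, only the diagonal corners of $N^w$ contribute to the Hochschild homology of $B\times B$. In that case $H_*(S,N^w)$ is $0$ for odd $w$ and $H_*(B,I^w)^{\oplus2}$ for even $w$. This settles $n=2$.

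In the remaining cases $I^w$ is $\mathcal L^{q/w}$ or $\mathcal L^{q/w,\infty}$ with $q/w>1$, so Lemma 3 applies. By Step 1, every $G_w$ with $w\le n-1$ is acyclic. Hence $C^\lambda\to C^\lambda/C_{\le n-1}$ is a quasi-isomorphism, and Step 2 finishes the proof. ∎

## 5. Proofs of Theorems A and B

**Lemma 5.** *If $I$ is admissible, then $\mathcal M_n(I)$ is $K^{\inf}$-regular. Every inclusion $I'\subseteq I$ of admissible ideals induces an isomorphism $KH_*(\mathcal M_n(I'))\cong KH_*(\mathcal M_n(I))$. In particular,*

$$
KH_n(\mathcal M_n(I))=0,\qquad KH_{n+1}(\mathcal M_n(I))\cong\mathbb Z .
$$

*Proof.* For admissible $I'\subseteq I$, the algebra $I/I'$ is nilpotent. By excision and nilinvariance, the maps $I'\to I$ and $B/I'\to B/I$ induce isomorphisms on $KH$ and on each functor $K^{\inf}(-[t_1,\dots,t_m])$. Any two admissible ideals contain a common admissible ideal. Since $\mathcal L^1$ and $B$ are $K^{\inf}$-regular, so are $I$ and $B/I$.

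For even $n$, the algebra $\mathcal M_n(I)$ has the ideal $M_2(I)\cong I$, with quotient $B/I\times B/I$. For odd $n$, it has the ideal $I\times I$, with quotient $B/I$. Excision and the five lemma give the first two claims. The last follows by comparison with $\mathcal L^n$, using (F3). ∎

By (F3) and (4), there is a constant $\kappa_n\in\mathbb C^*$ with $(2\pi i)^{1-\lceil n/2\rceil}\tau_{n-1}=\kappa_n\operatorname{Tr}\circ\,\psi_n$. For admissible $I$ define

$$
\ell_n=\kappa_n\,\psi_n\circ\nu:K_n^{\rm nil}(\mathcal M_n(I))\to(I^n)_\natural .
$$

This map is natural in $I$. For $I=\mathcal L^n$ we have $\chi_n\circ\theta=\exp\circ\operatorname{Tr}\circ\,\ell_n$, and $\operatorname{Tr}\circ\,\ell_nv$ has image $2\pi i\mathbb Z$. The next lemma determines these periods before the trace is taken.

**Lemma 6.** *For every admissible $I$, the image of $\ell_nv:KH_{n+1}(\mathcal M_n(I))\to(I^n)_\natural$ is $2\pi i\mathbb Z[e]$.*

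*Proof.* Choose $0<s\le n/2$ with $\mathcal L^{2s}\subseteq I$. Let $g$ generate $KH_{n+1}(\mathcal M_n(\mathcal L^s))$, and write $\ell_nv(g)=[T]$ with $T\in\mathcal L^{s/n}$. By Lemma 5, $g$ maps to a generator both for $I$ and for $\mathcal L^n$. The latter shows that $\operatorname{Tr}T=\pm2\pi i$.

It remains to show that $T-(\operatorname{Tr}T)e\in[B,I^n]$. Let $\lambda_k$ be the eigenvalues of the real or the imaginary part of this operator. Then $\sum\lambda_k=0$ and $\lambda_k=O(k^{-n/s})$, so

$$
\frac1k\Big|\sum_{j\le k}\lambda_j\Big|=\frac1k\Big|\sum_{j>k}\lambda_j\Big|=O(k^{-n/s}).
$$

The corresponding diagonal operator lies in $\mathcal L^{2s/n}\subseteq I^n$. Now apply (F1). ∎

**Proof of Theorem A.** Put $W(J)=J/([B,J]+2\pi i\mathbb Ze)$. By (3) and Lemma 5, $\theta$ identifies $K_n(\mathcal M_n(I))$ with the cokernel of $v$. By Lemma 6, $\ell_n$ induces a natural homomorphism

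$$
\Psi_{n,I}:K_n(\mathcal M_n(I))\to W(I^n).
$$

By (F2) and Lemma 5, $\nu$ is bijective. Hence $\Psi_{n,I}$ is bijective whenever $\psi_n$ is. By Proposition 4, this always holds for $n=2$. The ideal $I^{n/2}$ is admissible and has square $I^n$, so we may define

$$
\Phi_n:\ K_n(\mathcal M_n(I))\xrightarrow{\ \Psi_{n,I}\ }W(I^n)\xrightarrow{\ \Psi_{2,I^{n/2}}^{-1}\ }K_2(\mathcal M_2(I^{n/2}))\xrightarrow{\ R_*\ }K_2(B/I^n).
$$

This is natural in $I$, and $\Phi_2=R_*$.

(a) Under the hypothesis, all three arrows are bijective by Propositions 4 and 2.

(b) By construction $\chi_n=\exp\circ\operatorname{Tr}\circ\,\Psi_{n,\mathcal L^n}$ for every $n$. Using (1),

$$
d\circ\Phi_n=\chi_2\circ\Psi_{2,\mathcal L^2}^{-1}\circ\Psi_{n,\mathcal L^n}=\exp\circ\operatorname{Tr}\circ\,\Psi_{n,\mathcal L^n}=\chi_n .
$$

For $j<n$, Proposition 4 gives $K_j^{\rm nil}(\mathcal M^{n-1})\cong HC_{j-1}(\mathcal M^{n-1})=0$. The statement about lower K-groups now follows from (3) and (F3).

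(c) Suppose that $\mathcal L^{n,\infty}\not\subseteq I$. Equivalently, $\operatorname{diag}(1/k)\notin I^n$.

A self-adjoint $T\in\mathcal L^1\cap[B,I^n]$ then has trace zero. Otherwise the means of its eigenvalues would be asymptotic to $(\operatorname{Tr}T)/k$, contradicting (F1). Taking real and imaginary parts shows that $\operatorname{Tr}$ vanishes on all of $\mathcal L^1\cap[B,I^n]$. So it extends to a linear functional $\phi$ on $(I^n)_\natural$, and $\exp\circ\,\phi\circ\Psi_{n,I}$ gives the required factorization.

Conversely, suppose that $\mathcal L^{n,\infty}\subseteq I$. Let $x=\Psi_{n,\mathcal L^n}^{-1}[e]$. Then $\chi_n(x)=\exp(1)\ne1$. By (F1), $e\in[B,\mathcal L^{1,\infty}]$. Since $\Psi_{n,\mathcal L^{n,\infty}}$ is injective, $x$ maps to zero in $K_n(\mathcal M_n(\mathcal L^{n,\infty}))$, and hence in $K_n(\mathcal M_n(I))$. So no factorization exists. ∎

**Proof of Theorem B.** The first assertion is Proposition 2.

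For the second we use Connes' cocycle of an extension [Co, Part I, §7]. Let $\rho:A\to B$ be a $\mathbb C$-linear map that is multiplicative modulo $\mathcal L^p$. Put $\epsilon_j=\rho(a_ja_{j+1})-\rho(a_j)\rho(a_{j+1})$, with indices modulo $2p$. Then

$$
\varphi_\rho(a_1,\dots,a_{2p})=\operatorname{Tr}(\epsilon_1\epsilon_3\cdots\epsilon_{2p-1})-\operatorname{Tr}(\epsilon_2\epsilon_4\cdots\epsilon_{2p})
$$

is a cyclic cocycle whose class depends only on $\rho$ modulo $\mathcal L^p$.

Let $\varphi_p$ be this class for a linear section of $B\to B/\mathcal L^p$. The higher determinant is given by

$$
d_p(\theta z)=\exp\big(\kappa_{2p}\,\varphi_p(\nu z)\big),\qquad z\in K^{\rm nil}_{2p}(B/\mathcal L^p).\tag{7}
$$

We check that this defines a homomorphism on $K_{2p}(B/\mathcal L^p)$ and that $d_pR_*=\chi_{2p}$.

The class $R^*\varphi_p$ can be computed with the lift $\rho(x)=x_{11}$. Then $\epsilon_j=(x_j)_{12}(x_{j+1})_{21}$, and cyclicity of the trace gives $\varphi_\rho=\operatorname{Tr}\circ\,\psi_{2p}$. So for $z=R_*z'$, the right side of (7) equals $\chi_{2p}(\theta z')$.

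By Proposition 2, $R_*$ is bijective on $K^{\rm nil}_{2p}$ and on $K_{2p}$. The map $\theta$ is surjective for $\mathcal M^{2p-1}$, hence also for $B/\mathcal L^p$. Thus $\chi_{2p}R_*^{-1}$ is the unique homomorphism satisfying (7). ∎

By (1), $d_1=d$. For any odd $2p$-summable Fredholm module $b:A\to\mathcal M^{2p-1}$, the multiplicative character is therefore the invariant $d_p\circ(Rb)_*$ of its Toeplitz extension.

## 6. Dirac operators

The plan is to write each class as a topologically trivial class plus a torsion class, and then to compute both sides of (2) on torsion.

### 6.1. Bunke's regulator

Let $X$ be a closed manifold and $A=C^\infty(X)$. We write $c$ for comparison maps from algebraic to topological K-theory. For $A$ we use connective K-theory, as in [Bu], so that $c$ is a map $K(A)\to ku^X$. This does not affect the positive degrees used below, in which $\pi_j(ku^X)=K^{-j}(X)$. A class $x$ is *topologically trivial* if $c(x)=0$.

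We recall the form of the construction in [Bu, §2]. The Hopkins–Singer spectrum $\widehat{ku}(X)$ comes with maps of spectra

$$
K(A)\xrightarrow{\ \rm reg\ }\widehat{ku}(X)\xleftarrow{\ j\ }\Sigma^{-1}(ku\mathbb C/\mathbb Z)^X,\qquad u:\widehat{ku}(X)\to ku^X .
$$

Here $u\circ{\rm reg}=c$, and $u\circ j$ is the Bockstein map. The fibre of $u$ is the Eilenberg–Mac Lane spectrum of a complex of differential forms, so it is rational. For $n>\dim X$, the map $j$ is bijective on $\pi_n$, and $\sigma_n=j_*^{-1}\circ{\rm reg}_*$.

**(F4)** [Bu, Theorem 1.6]. Equation (2) holds when $c(x)=0$.

### 6.2. Torsion classes

For a spectrum $E$, put $\Gamma E=\Sigma^{-1}E\mathbb Q/\mathbb Z$. There is a fibre sequence

$$
\Gamma E\xrightarrow{\beta}E\to E\mathbb Q .
$$

Thus $\pi_n\Gamma E=\pi_{n+1}(E;\mathbb Q/\mathbb Z)$, and $\beta$ maps this group onto the torsion subgroup of $\pi_nE$. Every map from $\Gamma E$ to a rational spectrum is null. Consequently,

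$$
\text{if }E_1\to E_2\text{ has rational fibre, then }[\Gamma E,E_1]\to[\Gamma E,E_2]\text{ is bijective.}\tag{8}
$$

Below, each sign $\pm$ depends only on $n$ and on conventions. It does not depend on $X$, on $D$ or on the class considered. We write $\iota$ for maps induced by $\mathbb Q/\mathbb Z\subset\mathbb C/\mathbb Z$.

**Lemma 7.** *For $n>\dim X$ and $y\in K_{n+1}(A;\mathbb Q/\mathbb Z)$, we have $\sigma_n(\beta y)=\pm\iota c(y)$.*

*Proof.* The two maps ${\rm reg}\circ\beta$ and $\pm j\circ\iota\circ\Gamma c$ from $\Gamma K(A)$ to $\widehat{ku}(X)$ both give $c\circ\beta$ when composed with $u$. By (8), they are homotopic. ∎

**Lemma 8.** *Let $\mathcal M=\mathcal M^{n-1}$. For $y\in K_{n+1}(\mathcal M;\mathbb Q/\mathbb Z)$ we have $\delta(\beta y)=\pm\iota c(y)$, where $c(y)\in K^{\rm top}_{n+1}(\mathcal M;\mathbb Q/\mathbb Z)=\mathbb Q/\mathbb Z$.*

*Proof.* By (F3) we may replace $K^{\rm top}(\mathcal M)$ by $E=KH(\mathcal M)$. The fibre $K^{\rm nil}(\mathcal M)$ of $c:K(\mathcal M)\to E$ is rational, since its homotopy groups are cyclic homology groups. By (8), the map $\beta:\Gamma E\to E$ lifts to $s:\Gamma E\to K(\mathcal M)$. By (8) again, $s\circ\Gamma c=\beta$.

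The lift extends to a map of fibre sequences

$$
\begin{array}{ccccc}
\Sigma^{-1}E\mathbb Q&\to&\Gamma E&\to&E\\
\downarrow{\scriptstyle s'}&&\downarrow{\scriptstyle s}&&\|\\
K^{\rm nil}(\mathcal M)&\to&K(\mathcal M)&\to&E.
\end{array}
$$

On $\pi_n$ we get a homomorphism $s':\mathbb Q\to K_n^{\rm nil}(\mathcal M)$ whose restriction to $\pi_{n+1}E=\mathbb Z$ is $\pm v$.

By (F3), $\delta\theta$ is the reduction of a homomorphism $\tilde\delta:K^{\rm nil}_n(\mathcal M)\to\mathbb C$ with $\tilde\delta v(1)=\pm1$. The additive map $\tilde\delta s':\mathbb Q\to\mathbb C$ sends $1$ to $\pm1$, so it is the inclusion up to sign. Hence $\delta s=\pm\iota$ on $\pi_n\Gamma E=\mathbb Q/\mathbb Z$. Since $\beta y=s(c(y))$, the lemma follows. ∎

The next lemma is a form of the rigidity theorem of Fischer [Fi] and Prasolov [Pr] for function algebras. We deduce what we need from Suslin's theorem.

**Lemma 9.** *For $m\ge1$, the map $c:K_m(C^\infty(X);\mathbb Q/\mathbb Z)\to K^{-m}(X;\mathbb Q/\mathbb Z)$ is surjective.*

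*Proof.* Let $Y$ be a simplicial complex with vertices in $\{1,\dots,k\}$. Let $\mathfrak a_Y\subset\mathbb C[t_1,\dots,t_k]$ be generated by the nonconstant monomials whose support is not a simplex of $Y$. Put

$$
P(Y)=\mathbb C[t_1,\dots,t_k]\big/\big(\mathfrak a_Y,\ 1-\textstyle\sum t_i\big).
$$

Barycentric coordinates give a homomorphism $P(Y)\to C(|Y|)$. We claim that the resulting map

$$
K_m(P(Y);\mathbb Q/\mathbb Z)\to K^{-m}(|Y|;\mathbb Q/\mathbb Z)\tag{9}
$$

is bijective for all $m\ge1$.

On $\mathbb Q$-algebras, $K$ and $KH$ agree with $\mathbb Q/\mathbb Z$ coefficients [We]. So $K(-;\mathbb Q/\mathbb Z)$ is invariant under polynomial extension and satisfies excision.

The claim is trivial for empty $Y$. If $Y$ is a simplex, then $P(Y)$ is a polynomial ring over $\mathbb C$. The claim then reduces to Suslin's theorem [Su] that $K_m(\mathbb C;\mathbb Q/\mathbb Z)\to K_m^{\rm top}(\mathbb C;\mathbb Q/\mathbb Z)$ is bijective.

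Otherwise $Y=Y_1\cup Y_2$ for proper subcomplexes $Y_1,Y_2$. We have $\mathfrak a_Y=\mathfrak a_{Y_1}\cap\mathfrak a_{Y_2}$ and $\mathfrak a_{Y_1\cap Y_2}=\mathfrak a_{Y_1}+\mathfrak a_{Y_2}$. The element $1-\sum t_i$ is not a zero divisor in any graded quotient of the polynomial ring. Hence

$$
0\to P(Y)\to P(Y_1)\oplus P(Y_2)\to P(Y_1\cap Y_2)\to0
$$

is exact, and the four rings form a Milnor square. The claim follows from the Mayer–Vietoris sequences, the five lemma, and induction on the number of simplices.

Now let $Y$ be the nerve of a finite good cover of $X$. A subordinate smooth partition of unity $(f_i)$ defines a homotopy equivalence $f:X\to|Y|$. It also defines a homomorphism $P(Y)\to C^\infty(X)$ by $t_i\mapsto f_i$. The composite of (9) with $f^*$ is bijective and factors through $c$. So $c$ is surjective. ∎

**Lemma 10.** *For $n>\dim X$, every $x\in K_n(A)$ can be written as $x=x_0+\beta y$, with $c(x_0)=0$ and $y\in K_{n+1}(A;\mathbb Q/\mathbb Z)$.*

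*Proof.* The class $c(x)$ is the Bockstein of $\sigma_n(x)$. It therefore vanishes in $K^{-n}(X)\otimes\mathbb C$, so it is torsion. Write $c(x)=\beta\xi$ with $\xi\in K^{-n-1}(X;\mathbb Q/\mathbb Z)$. By Lemma 9, $\xi=c(y)$ for some $y$. Then $c(x-\beta y)=0$. ∎

Lemmas 9 and 10 answer Bunke's question about topologically nontrivial classes.

**Proposition 11.** *For a closed manifold $X$ and $n>\dim X$, the image of $K_n(C^\infty(X))\to K^{-n}(X)$ is exactly the torsion subgroup.*

*Proof.* The image is torsion by Lemma 10. By Lemma 9, every torsion class has the form $\beta c(y)=c(\beta y)$. ∎

For $X=\mathbb{RP}^3$ and $n=4$, the image is $\mathbb Z/2$.

### 6.3. Proof of Theorem C

Let $\dim X=n-1$ be odd, and let $\mathcal K$ be the ideal of compact operators.

Compression $\mathcal M^{n-1}\to B/\mathcal K$ is an isomorphism on topological K-theory. Indeed, both algebras have $K_0=0$ and $K_1^{\rm top}=\mathbb Z$, and the bilateral shift compresses to an operator of index $\pm1$.

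The composite of $b_D$ with this compression extends to the Busby invariant $C(X)\to B/\mathcal K$ of the Toeplitz extension of $D$. That extension represents $[D]$, and its index map is the pairing with $[D]$ [HR]. The same holds for families, and hence with coefficients, by taking Moore spaces as parameter spaces. So for $y\in K_{n+1}(A;\mathbb Q/\mathbb Z)$,

$$
c(b_{D*}y)=\pm\langle c(y),[D]\rangle\in\mathbb Q/\mathbb Z .
$$

Lemmas 8 and 7 now give

$$
\delta(b_{D*}\beta y)=\pm\iota\langle c(y),[D]\rangle=\varepsilon_n\langle\sigma_n(\beta y),[D]\rangle,\tag{10}
$$

where $\varepsilon_n\in\{\pm1\}$ is independent of $X$, $D$ and $y$.

To find $\varepsilon_n$, take $X=S^{n-1}$ with a spin Dirac operator, whose class generates $K_1(X)\cong\mathbb Z$. By Lemma 9 there is a $y$ with $\langle c(y),[D]\rangle=1/3$. Since $K^{-n}(S^{n-1})=\mathbb Z$ is torsion free, $\beta y$ is topologically trivial. Comparing (10) with (F4) gives $1/3=\varepsilon_n/3$ in $\mathbb C/\mathbb Z$. Hence $\varepsilon_n=1$.

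Thus, for every $X$ and $D$, equation (2) holds for all classes $\beta y$. It holds for topologically trivial classes by (F4). By Lemma 10 it holds for all classes.

Finally, (2) shows that the multiplicative character depends only on $[D]$. Conversely, by (10) and Lemma 9, the character determines the pairing of $[D]$ with every element of $K^{-n-1}(X;\mathbb Q/\mathbb Z)$. By the universal coefficient theorem this group is $\operatorname{Hom}(K_1(X),\mathbb Q/\mathbb Z)$, which separates the points of $K_1(X)$. So the character determines $[D]$. ∎
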